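\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{diagrams}[lemma]{Diagrams}
\newtheorem{rims}[lemma]{Rims}
\newtheorem{schur}[lemma]{Schur functions}

\newcommand{\la}{\lambda}
\newcommand{\onu}{{\overline\nu}}
\newcommand{\g}{{\sf g}}
\newcommand{\rem}{{\sf r}}

\begin{document}

\begin{center}
{\Large\bf A product formula for Kronecker squares}\\[.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vallejo proved that, for a fixed partition $\onu$ of $d$, the Kronecker
coefficient $\g(\la,\la,(n-d,\onu))$ is a polynomial in the numbers of ways of
removing from $\la$ each connected skew diagram of size at most $d$, and that
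border strips suffice. We give a short proof, which also yields the polynomial
in closed form. The sum $\sum_\alpha s_{\la/\alpha}(x)s_{\la/\alpha}(y)$ is a
telescoping product with one factor for each removable border strip of $\la$.
An involution shows that the factor of a strip of size $m$ agrees with $1$ in
degrees less than $m$, and the binomial theorem completes the proof. As an
application we answer a question of Vallejo on staircase partitions.
\end{abstract}

\section{Introduction}

For partitions $\la$, $\mu$, $\nu$ of $n$, the Kronecker coefficient
\[
\g(\la,\mu,\nu)=\langle\chi^\la\otimes\chi^\mu,\chi^\nu\rangle
\]
counts how often the irreducible character $\chi^\nu$ of the symmetric group
occurs in the product of $\chi^\la$ and $\chi^\mu$. We are concerned with the
case $\mu=\la$ and $\nu=(n-d,\onu)$, where $\onu$ is a fixed partition of $d$
and $\la$ varies.

Formulas for small $d$ were found by Saxl~\cite{sax} and Zisser~\cite{zis},
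among others; see~\cite[\S 5]{bebo} for a recent use of them. The general
result is due to Vallejo~\cite[Theorems 7.2 and 7.4]{val}. For a connected skew
diagram $C$, taken up to translation, let $\rem_\la(C)$ be the number of ways
of removing $C$ from $\la$ so that a partition remains. He showed that
$\g(\la,\la,(n-d,\onu))$ is a polynomial in the numbers $\rem_\la(C)$ with
$|C|\le d$, whose coefficients are rational and depend only on $\onu$, and
that one may restrict $C$ to border strips.

His proof, the only earlier one we know, first uses special border strip
tableaux and Littlewood--Richardson multitableaux to reduce the problem to
counting removable diagrams that may be disconnected. It then studies
overlapping unions of diagrams, called collages. It shows that the number of
collages does not depend on the ambient partition, and eliminates the
disconnected diagrams by induction on their size. A last step passes from
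connected diagrams to border strips.

Here we prove both forms of the theorem at once
(Theorem~\ref{thm:main}), with no collages and no induction. We put all
removable diagrams into a single sum $P_\la$ and observe that
\[
P_\la=\prod_B W_B^{\,\rem_\la(B)},
\]
where $B$ runs over border strips and the series $W_B$ does not depend on
$\la$. This identity is a telescoping product. The one point that needs an
idea is that $W_B-1$ has no terms of degree less than $|B|$
(Lemma~\ref{lem:swap}). The Kronecker coefficient is a fixed linear function of
the terms of $P_\la$ of degree at most $d$, so the theorem follows by expanding
the powers. The resulting formula also shows that the polynomial is an
integer combination of products of binomial coefficients, and bounds its
degree. Applied to staircases, it solves Open problem~8.12 of~\cite{val}.

The tools have precedents. Lemma~\ref{lem:linear} is the method of Robinson and
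Taulbee~\cite{rota} and Littlewood~\cite{lit} written with symmetric functions.
It corresponds to~\cite[Theorem 7.1]{val} and is not new; see
also~\cite{thi} and~\cite[\S\S 3, 6]{pp}. Sums like $P_\la$, with other
weights, were attached to the squares of a partition by Bessenrodt and
Stanley~\cite{best}, following Carlitz, Roselle and Scoville. Writing a
generating function as a product of local quotients is the principle of the
finite lattice method of de Neef and Enting~\cite{neen}. Exchanging one
component between two superposed configurations is a familiar device; our use
of it is close to Bencs's proof~\cite{ben} of an analogue, for independent
sets, of an identity of Heilmann and Lieb. What we have not found elsewhere is
the factorization of $P_\la$ and its use for Kronecker squares.

Section~\ref{sec:prelim} fixes notation and lists the textbook facts on which
the proof rests. The product formula is in Section~\ref{sec:product}, the main
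theorem in Section~\ref{sec:kron}, and the application in
Section~\ref{sec:stair}. No result of~\cite{val} is used in the proofs.

\section{Partitions and symmetric functions}\label{sec:prelim}

Everything in this section is classical; see~\cite[\S 2.3]{jake} for rims
and~\cite[Chapter I, \S\S 4, 5, 7]{mac} for symmetric functions.

\begin{diagrams}\label{par:diagrams}
A partition $\la$, of length $\ell(\la)$, is identified with the set of squares
$(i,j)$ with $1\le i\le\ell(\la)$ and $1\le j\le\la_i$, placed as in a matrix.
Connectedness refers to squares that share an edge. A \emph{border strip} is a
nonempty connected skew diagram with no $2\times2$ block. The \emph{class} of a
connected skew diagram is the set of its translates.

A set $\sigma\subseteq\la$ is \emph{$\la$-removable} if $\sigma=\la/\alpha$ for
some partition $\alpha\subseteq\la$. Equivalently,
\begin{equation}\label{eq:closed}
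(i,j)\in\sigma,\quad (i',j')\in\la,\quad i'\ge i,\quad j'\ge j
\quad\Longrightarrow\quad (i',j')\in\sigma .
\end{equation}
Hence unions and connected components of $\la$-removable diagrams are
$\la$-removable. We write $\rem_\la(C)$ for the number of $\la$-removable
diagrams in the class $C$.
\end{diagrams}

\begin{rims}
The \emph{rim} of a nonempty partition $\mu$ consists of the squares
$(i,j)\in\mu$ with $(i+1,j+1)\notin\mu$. It is a border strip running from
$(\ell(\mu),1)$ to $(1,\mu_1)$, so its class $B_\mu$ has size
\[
|B_\mu|=\mu_1+\ell(\mu)-1 .
\]
The rim meets the first column and contains the last square of every row, so
$B_\mu$ determines $\mu$.

Let $\la(i,j)$ be the partition left when the first $i-1$ rows and the first
$j-1$ columns of $\la$ are deleted. It is empty if $(i,j)\notin\la$. The usual
correspondence between hooks and rim hooks says that
\begin{equation}\label{eq:hooks}
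\rem_\la(B_\mu)=\#\{(i,j)\in\la\mid\la(i,j)=\mu\}.
\end{equation}
Indeed, for $(i,j)\in\la$, the rim of $\la(i,j)$, in its position inside $\la$,
is a $\la$-removable border strip with top row $i$ and leftmost column $j$. It
is the only one, because by~\eqref{eq:closed} such a strip is a segment of the
rim of $\la$ containing the last squares of row $i$ and of column $j$.
\end{rims}

\begin{schur}\label{par:schur}
Let $x$, $y$ be infinite sets of variables, and let $xy$ be the set of products
$x_iy_j$. We work in the ring of formal sums $F_0+F_1+\cdots$, where $F_k$, the
part of \emph{degree} $k$, is an integer combination of the products
$s_\alpha(x)s_\beta(y)$ with $\alpha,\beta\vdash k$. A sum with $F_0=1$ is
invertible in this ring. Declaring the products $s_\alpha(x)s_\beta(y)$
orthonormal defines an integer $\langle F,G\rangle$ whenever $G$ is a finite
sum.

The \emph{weight} of a skew diagram $\sigma$ is
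\[
w(\sigma)=s_\sigma(x)s_\sigma(y).
\]
It has degree $|\sigma|$. As for skew Schur functions, the weight is unchanged
by translation, and the weight of a diagram is the product of the weights of
its connected components. Put $w(\la/\alpha)=0$ if $\alpha\not\subseteq\la$.

We need the Jacobi--Trudi identity
$s_{\la/\alpha}=\det(h_{\la_i-\alpha_j-i+j})$ and the three formulas
\begin{align}
\g(\la,\la,\nu)&=\langle w(\la),s_\nu(xy)\rangle, \label{eq:kron}\\
h_k(xy)&=\textstyle\sum_{\alpha\vdash k}w(\alpha), \label{eq:cauchy}\\
\langle w(\la),w(\alpha)\,G\rangle&=\langle w(\la/\alpha),G\rangle.
\label{eq:adjoint}
\end{align}
They come, in this order, from the expansion
$s_\nu(xy)=\sum_{\la,\mu}\g(\la,\mu,\nu)s_\la(x)s_\mu(y)$, from the Cauchy
identity, and from the defining property
$\langle s_\la,s_\alpha f\rangle=\langle s_{\la/\alpha},f\rangle$ of skew Schur
functions, applied in $x$ and in $y$.
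\end{schur}

\section{Removable diagrams}\label{sec:product}

In this section we factor the generating function of the $\la$-removable
diagrams, and show that long border strips do not affect its terms of low
degree.

\begin{defi}
For a partition $\la$ and a nonempty partition $\mu$ let
\[
P_\la=\sum_{\alpha\subseteq\la}w(\la/\alpha),
\qquad
W_\mu=\frac{P_\mu\,P_{\mu(2,2)}}{P_{\mu(2,1)}\,P_{\mu(1,2)}} .
\]
The quotient exists because every $P_\la$ has constant term $1$. It is the
factor called $W_B$ in the introduction, for $B=B_\mu$.
\end{defi}

\begin{prop}\label{prop:product}
For every partition $\la$,
\[
P_\la=\prod_{(i,j)\in\la}W_{\la(i,j)}
=\prod_{\mu\ne\varnothing}W_\mu^{\,\rem_\la(B_\mu)} .
\]
\end{prop}

\begin{proof}
Put $Q_{i,j}=P_{\la(i,j)}/P_{\la(i+1,j)}$. For $(i,j)\in\la$ we have
$W_{\la(i,j)}=Q_{i,j}/Q_{i,j+1}$, and $Q_{i,\la_i+1}=1$. So the product along
row $i$ is $Q_{i,1}$, and the product of the $Q_{i,1}$ over all rows is
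$P_\la/P_\varnothing=P_\la$. The second equality follows from~\eqref{eq:hooks}.
\end{proof}

\begin{lemma}\label{lem:swap}
For every nonempty partition $\mu$, the series $W_\mu-1$ has no terms of degree
less than $|B_\mu|$.
\end{lemma}

\begin{proof}
It suffices to show that the numerator and the denominator of $W_\mu$ agree in
degrees less than $|B_\mu|$. Let $X$ be the set of pairs $(\sigma,\tau)$ of
$\mu$-removable diagrams with $|\sigma|+|\tau|<|B_\mu|$. By~\eqref{eq:closed},
the $\mu(i,j)$-removable diagrams are, after translation, the $\mu$-removable
diagrams that miss the first $i-1$ rows and the first $j-1$ columns. Hence, in
the degrees considered, the numerator and the denominator are the sums of
$w(\sigma)w(\tau)$ over
\begin{align*}
X_1&=\{(\sigma,\tau)\in X\mid
 \text{$\tau$ misses row $1$ and $\tau$ misses column $1$}\},\\
X_2&=\{(\sigma,\tau)\in X\mid
 \text{$\sigma$ misses row $1$ and $\tau$ misses column $1$}\},
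\end{align*}
respectively.

Given $(\sigma,\tau)\in X$, let $\kappa$ be the connected component of
$\sigma\cup\tau$ that contains $(1,\mu_1)$, or the empty set if there is none.
Exchange the parts of $\sigma$ and $\tau$ that lie in $\kappa$:
\[
\sigma^*=(\sigma\setminus\kappa)\cup(\tau\cap\kappa),\qquad
\tau^*=(\tau\setminus\kappa)\cup(\sigma\cap\kappa).
\]
No square of $\kappa$ is adjacent to a square of
$(\sigma\cup\tau)\setminus\kappa$, so the exchange moves whole components from
one diagram to the other, and no two components merge. Therefore
$(\sigma^*,\tau^*)\in X$ and $w(\sigma^*)w(\tau^*)=w(\sigma)w(\tau)$. The union
of the two diagrams is unchanged, so the exchange is an involution of $X$.

By~\eqref{eq:closed}, a square of $\sigma\cup\tau$ in row $1$ is joined to
$(1,\mu_1)$ within $\sigma\cup\tau$, so it lies in $\kappa$. Likewise a square
of $\sigma\cup\tau$ in column $1$ is joined to $(\ell(\mu),1)$. It lies outside
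$\kappa$, since a connected set containing both $(1,\mu_1)$ and $(\ell(\mu),1)$
has at least $\mu_1+\ell(\mu)-1=|B_\mu|$ squares. Thus the involution exchanges
the parts of $\sigma$ and $\tau$ in row $1$ and keeps their parts in column
$1$. It therefore interchanges $X_1$ and $X_2$.
\end{proof}

\section{The Kronecker coefficients $\g(\la,\la,\nu)$}\label{sec:kron}

We now read the Kronecker coefficient from $P_\la$ and deduce the main theorem.
Fix a partition $\onu=(\nu_2,\dots,\nu_r)$ of $d$, with $\nu_2=0$ if $d=0$, and
put
\[
U_\onu=\sum_{m=0}^{\ell(\onu)}(-1)^m\,s_{\onu/(1^m)}(xy).
\]
The $m$-th summand has degree $d-m$, so $U_\onu$ has no terms of degree greater
than~$d$.

\begin{lemma}\label{lem:linear}
If $n\ge d+\nu_2$ and $\la\vdash n$, then
$\g(\la,\la,(n-d,\onu))=\langle P_\la,U_\onu\rangle$.
\end{lemma}

\begin{proof}
Deleting row $1$ and column $m+1$ from the Jacobi--Trudi matrix of $(n-d,\onu)$
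leaves that of $\onu/(1^m)$. So expansion along the first row gives
\[
s_{(n-d,\onu)}=\sum_{m=0}^{\ell(\onu)}(-1)^m\,h_{n-d+m}\,s_{\onu/(1^m)} .
\]
Evaluate at $xy$ and apply \eqref{eq:kron}, \eqref{eq:cauchy}
and~\eqref{eq:adjoint}. The result is
\[
\g(\la,\la,(n-d,\onu))=\sum_{m=0}^{\ell(\onu)}(-1)^m
\Bigl\langle\,\sum_{\alpha\vdash n-d+m}w(\la/\alpha),\
s_{\onu/(1^m)}(xy)\Bigr\rangle ,
\]
and the inner sum is the part of $P_\la$ of degree $d-m$.
\end{proof}

\begin{theorem}\label{thm:main}
For every partition $\onu$ of $d$ there is a polynomial $K_\onu$ over
$\mathbb Q$, in variables $t_B$ indexed by the classes $B$ of border strips with
$|B|\le d$, such that
\[
\g(\la,\la,(n-d,\onu))=K_\onu\bigl(\rem_\la(B)\bigr)
\]
for all $n\ge d+\nu_2$ and all $\la\vdash n$. One may take
\begin{equation}\label{eq:K}
K_\onu=\sum_{a}\Bigl\langle\,\prod_\mu(W_\mu-1)^{a_\mu},\,U_\onu\Bigr\rangle
\prod_\mu\binom{t_{B_\mu}}{a_\mu},
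\end{equation}
where $\mu$ runs over the nonempty partitions, and $a=(a_\mu)$ runs over the
finitely many families of nonnegative integers with
$\sum_\mu a_\mu|B_\mu|\le d$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:product} and the binomial theorem,
\[
P_\la=\sum_a\ \prod_\mu\binom{\rem_\la(B_\mu)}{a_\mu}(W_\mu-1)^{a_\mu},
\]
where $a$ runs over all finitely supported families of nonnegative integers;
only finitely many summands are nonzero. Take the scalar product with
$U_\onu$. By Lemma~\ref{lem:linear} the left side becomes the Kronecker
coefficient. By Lemma~\ref{lem:swap} the summand indexed by $a$ has no terms of
degree less than $\sum_\mu a_\mu|B_\mu|$, so it contributes nothing when this
number exceeds $d$. What remains is~\eqref{eq:K} evaluated at
$t_B=\rem_\la(B)$.
\end{proof}

\begin{remark}
The first assertion is Theorem~7.4 of~\cite{val}. Border strips are connected,
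so it contains Theorem~7.2 of~\cite{val}, which allows a variable for every
connected class of size at most $d$. Formula~\eqref{eq:K} shows in addition
that the coefficients of $K_\onu$ in the basis of products of binomial
coefficients are integers, and that $K_\onu$ has degree at most $d$ when $t_B$
is given degree $|B|$.
\end{remark}

\begin{example}\label{ex:two}
Let $z$, $u$, $v$ be the weights of $(1)$, $(2)$, $(1,1)$, and let $t_1$,
$t_2$, $t_{11}$ be the corresponding variables. Then
\[
W_{(1)}=1+z,\qquad W_{(2)}=1+\frac{u}{1+z},\qquad
W_{(1,1)}=1+\frac{v}{1+z}.
\]
So, for $d\le2$, formula~\eqref{eq:K} is the scalar product of $U_\onu$ with
\[
1+t_1z+\binom{t_1}{2}z^2+t_2u+t_{11}v .
\]
We have $U_{(2)}=u+v-z$ and
$U_{(1,1)}=s_2(x)s_{11}(y)+s_{11}(x)s_2(y)-z+1$. Since $s_1^2=s_2+s_{11}$, we get
\[
K_{(2)}=2\binom{t_1}{2}+t_2+t_{11}-t_1,\qquad
K_{(1,1)}=2\binom{t_1}{2}-t_1+1,
\]
in agreement with the list in~\cite[\S 7]{val}.
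\end{example}

\section{Staircase partitions}\label{sec:stair}

This section applies formula~\eqref{eq:K} to the staircase
$\rho_k=(k,k-1,\dots,1)$. Vallejo studied this case in connection with the Saxl
conjecture, for whose recent proof see~\cite{oai,slo}. He showed that the
coefficient below is a polynomial in $k$ for $k\ge d-1$, and found its leading
term~\cite[Theorem 8.10]{val}. He computed the next term when $\onu$ is a hook,
and asked whether the same expression holds for all
$\onu$~\cite[Open problem 8.12]{val}. We show that it does. As usual,
$f^\sigma$ is the number of standard Young tableaux of shape $\sigma$.

\begin{theorem}
Let $\onu$ be a partition of $d\ge1$. There is a polynomial over $\mathbb Q$ of
the form
\[
p(t)=f^\onu\,t^d-f^\onu\Bigl[\binom d2+1\Bigr]t^{d-1}+\text{lower terms}
\]
such that $\g(\rho_k,\rho_k,(|\rho_k|-d,\onu))=p(k)$ whenever
$|\rho_k|\ge d+\nu_2$ and $k\ge d/2-1$.
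\end{theorem}

\begin{proof}
For $(i,j)\in\rho_k$ we have $\rho_k(i,j)=\rho_{k+2-i-j}$. So,
by~\eqref{eq:hooks}, $\rem_{\rho_k}(B_\mu)=0$ unless $\mu$ is a staircase, and
$\rem_{\rho_k}(B_{\rho_m})=k-m+1$ for $1\le m\le k+1$. If $k\ge d/2-1$, this
range includes every $m$ with $|B_{\rho_m}|=2m-1\le d$. We may therefore define
$p(t)$ by substituting $t-m+1$ for $t_{B_{\rho_m}}$ in~\eqref{eq:K}, and $0$
for the other variables.

The summand indexed by $a$ has degree at most $\sum_m a_{\rho_m}$ in $t$, where
$\sum_m(2m-1)a_{\rho_m}\le d$. This degree is at most $d-2$ if $a_{\rho_m}>0$
for some $m\ge2$. Since $W_{\rho_1}-1=z=h_1(x)h_1(y)$, it follows that, up to
terms of degree at most $d-2$,
\[
p(t)=\langle z^d,U_\onu\rangle\binom td
+\langle z^{d-1},U_\onu\rangle\binom t{d-1}.
\]
Let $\sigma$ be a skew diagram of size $e$. The complete and the monomial
symmetric functions are dual bases, so $\langle z^e,s_\sigma(xy)\rangle$ is the
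coefficient of $x_1\cdots x_e\,y_1\cdots y_e$ in $s_\sigma(xy)$. This is
$e!\,f^\sigma$, as each of the $e!$ ways of pairing the $x_i$ with the $y_j$
contributes $f^\sigma$. Because $f^{\onu/(1)}=f^\onu$, the two scalar products
above are $d!\,f^\onu$ and $-(d-1)!\,f^\onu$. Expanding the binomial
coefficients gives the two leading terms of $p$.
\end{proof}

\end{document}
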